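\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{paralist}

\newtheorem{assumption}{Assumption}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\mainmatter
\title{Implementing the Lexicographic Maxmin Bargaining Solution with a Single Objection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Implementing the Lexicographic Maxmin Solution with a Single Objection}
\institute{}
\maketitle

\begin{abstract}
Many bargaining solutions can be implemented by a designer who does not know the players' utilities. Goel and Krishnaswamy showed that the lexicographic maxmin solution is among them, for any number of players, when each player's favorite outcome leaves no surplus to the others. Their proof uses a new dominance relation, a recursive bidding game, and a binary tree of such games. We give a shorter proof under the same assumptions, based on a different mechanism. One player proposes an outcome, a second may object by exhibiting a better one, and at most one number in the objection is checked by questioning a witness. The game has perfect information and lasts at most six moves, however many players there are. The analysis is a direct backward induction, with no convention on how ties are broken.
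\end{abstract}

%%%%%%%%%%%%%
\section{Introduction}
Partners dividing a profit, or users sharing a network, must agree on one of many possible arrangements or else live with the status quo. Bargaining theory asks two questions about such situations: which agreement should be chosen, and what rules will lead self-interested players to choose it.

The classical answers to the first question are the solutions of Nash \cite{nash} and of Kalai and Smorodinsky \cite{ks}. This paper concerns a third, the lexicographic maxmin solution, which was axiomatized by Imai \cite{imai}. It makes the smallest normalized utility as large as possible, then does the same for the second smallest, and so on.

The second question is that of \emph{implementation}. The players know each other's utilities, the designer does not, and the desired solution must be the only subgame perfect outcome of the designer's game. Moulin \cite{moulin} implemented the Kalai-Smorodinsky solution and Howard \cite{howard} the Nash solution. Miyagawa \cite{miyagawa} treated a class of welfare-maximizing solutions; see also the correction by Hagiwara \cite{hagiwara}. For the lexicographic maxmin solution, the procedure of Bossert and Tan \cite{bossert} needs an arbitrator who knows the utilities. Goel and Krishnaswamy \cite{gk} removed this need. Their main result is that the solution can be implemented for any number of players, provided that each player's favorite outcome gives the others only their status quo utilities.

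We give a simpler, self-contained proof of this result by replacing their mechanism with a smaller one. It has three features worth noting.
\begin{enumerate}
\item Every play has at most six moves, and equilibrium play has two. With $n$ players, the mechanism of \cite{gk} has on the order of $n^2\log n$ rounds and takes $\log n$ steps in equilibrium.
\item As in \cite{gk}, the players move one at a time, and they announce outcomes and utility vectors, never whole utility functions.
\item We find the best moves at every node. A single argument therefore gives both the existence of an equilibrium and the uniqueness of its outcome.
\end{enumerate}

%%%%%%%%%%%%%
\section{An overview of the result and techniques}\label{sec:overview}
A proposal $x$ fails to be the lexicographic maxmin solution exactly when some outcome $y$ is lexicographically better. This failure has a short certificate, namely $y$ together with the $2n$ utilities of $x$ and $y$. We let player~1 propose $x$, and we offer player~2 a prize, at player~1's expense, for a correct certificate. Player~1 then has to make a proposal for which no certificate exists. The outcome $y$ is only evidence and does not replace $x$, so no tournament between competing proposals is needed.

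It remains to check the certificate. Player~1 points to one of its numbers, and a subroutine, the Hearing mechanism of Section~\ref{sec:hearing}, decides whether that number is right. The outer mechanism is given in Section~\ref{sec:outer}.

The tools are known. The pattern of an announcement, a challenge, and a choice that settles the challenge is due to Moore and Repullo \cite{mr}, whose simple mechanisms support it with monetary fines. In place of money we use the probability of being made dictator, which is Moulin's device \cite{moulin} and also appears in \cite{gk}. Our witness faces the elicitation lottery of Becker, DeGroot and Marschak \cite{bdm}, which amounts to a quadratic scoring rule. Eliciting preferences with a small probability is an idea of Abreu and Matsushima \cite{am}, and narrowing a dispute to one checkable item is familiar from refereed games \cite{fk}. Our contribution is to combine these tools so that they work without money, for every $n\ge2$, and with an equilibrium in every subgame.

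%%%%%%%%%%%%%
\section{The bargaining problem: Model and notation}\label{sec:model}
We use the model of \cite{gk}. There are $n\ge2$ players, a set $A$ of alternatives, and a status quo lottery $s^*$ over $A$. Player $i$ evaluates a lottery $l$ by its expected utility $U_i(l)$, and we write $U(l)=(U_1(l),\dots,U_n(l))$. As in \cite{gk}, the feasible \emph{outcomes} are the individually rational lotteries,\footnote{Appendix~\ref{app:veto} shows how to let the players name arbitrary lotteries. It is not needed for the main theorem.}
\[
\bfI=\{l : U_i(l)\ge U_i(s^*)\text{ for all } i\},
\]
and utilities are normalized so that $U_i(s^*)=0$ and $\max_{l\in\bfI}U_i(l)=1$. The utility space $D=U(\bfI)\subseteq[0,1]^n$ is convex. It is compact when $A$ is finite, and we allow any $A$ for which it is compact.

Let $\bfe^i$ denote the $i$th unit vector. The one further hypothesis is that of \cite{gk}.

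\begin{assumption}\label{ass:favorite}
For every player $i$, every outcome $l$ with $U_i(l)=1$ has $U(l)=\bfe^i$.
\end{assumption}

\subsection{The lexicographic maxmin solution}
For $\bfu\in\mathbb{R}^n$, let $S_k(\bfu)$ be the sum of its $k$ smallest components. We write $\bfu\succ_L\bfv$ if $S_k(\bfu)\neq S_k(\bfv)$ for some $k$, and $S_k(\bfu)>S_k(\bfv)$ for the least such $k$. This is the usual lexicographic comparison of the two vectors after sorting them in increasing order. The following standard lemma is all that we need to know about it.

\begin{lemma}\label{lem:lex}
There is a point $\bfu^*\in D$ such that $\bfu^*\succ_L\bfu$ for every other $\bfu\in D$. It satisfies $u^*_i\ge 1/n$ for all $i$.
\end{lemma}
\begin{proof}
Each $S_k$ is a minimum of finitely many linear functions, so it is continuous and concave. Maximizing $S_1,\dots,S_n$ in succession over the compact set $D$ leaves a non-empty set of maximal points. Let $\bfu,\bfv$ be maximal, and let $\bfw\in D$ be their midpoint. Concavity gives $S_k(\bfw)\ge S_k(\bfu)=S_k(\bfv)$ for all $k$, and maximality forces equality. Thus $\bfu,\bfv,\bfw$ are rearrangements of each other and have the same Euclidean norm, which implies $\bfu=\bfv$. Finally, $\frac1n\sum_i\bfe^i\in D$, so $S_1(\bfu^*)\ge1/n$. \qed
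\end{proof}

The point $\bfu^*$ is the \emph{lexicographic maxmin solution}.

\begin{definition}[Implementation]
A mechanism, whose rules may refer to outcomes and to $s^*$ but not to $U$, implements the lexicographic maxmin solution if for every utility profile as above it has a subgame perfect equilibrium, and every such equilibrium yields the utility vector $\bfu^*$.
\end{definition}

From now on, \emph{equilibrium} means subgame perfect equilibrium. Our games have perfect information and bounded length. In such games a strategy profile is an equilibrium exactly when every move is optimal given the play that follows it (the one-deviation property, see \cite[Chapter~6]{or}).

\subsection{Comparison with earlier mechanisms}
The proof in \cite{gk} has three layers. The first shows that $\bfu^*$ beats every other point of $D$ in a relation called disagreement dominance. The second is the Knockout mechanism, in which the players choose between two outcomes by bidding vectors and ejecting bidders; it is analyzed by induction on the number of players. The third arranges Knockout games in a binary tree over $n$ proposals. Our proof uses none of the three. It replaces them with the maximization of one quadratic function and a few comparisons of explicit payoffs.

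Goel and Krishnaswamy also explain why Moulin's mechanism does not extend directly: nothing checks what a bidder says about her own utility. The Hearing mechanism removes this obstacle, since it can check a claim about any player, including the two who dispute it.

There are also general sufficient conditions for subgame perfect implementation \cite{mr,as}. The mechanisms behind them use simultaneous announcements of the whole utility profile and integer games, and we do not rely on these results. Chen et al.\ \cite{chen} give two-stage mechanisms for arbitrary social choice functions, using monetary transfers. Peitler \cite{peitler} implements the relative utilitarian solution with messages that, like ours, pair an outcome with claimed utilities. His game has simultaneous moves and a form of integer game.

%%%%%%%%%%%%%
\section{Settling a single claim}\label{sec:hearing}
We begin with a smaller problem. A \emph{claim} is a triple $(z,k,c)$, where $z$ is an outcome, $k$ is a player and $c\in[0,1]$. It is \emph{true} if $U_k(z)=c$. Player~2 asserts the claim and player~1 denies it. We say that player~2 is \emph{right} if the claim is true, and that player~1 is right otherwise. We want a game that rewards whoever is right.

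Let $d_i$ denote the dictatorship of player $i$: she names an outcome, and it is enforced. By Assumption~\ref{ass:favorite}, every optimal choice of hers yields $\bfe^i$. An expression such as $\alpha z+\beta d_i+\gamma d_j$ denotes a public draw that selects $z$, $d_i$ and $d_j$ with the indicated probabilities, and $s^*$ with the remaining probability. In equilibrium this draw yields $\alpha U(z)+\beta\bfe^i+\gamma\bfe^j$.

\subsection{The Hearing mechanism}
Fix a claim $(z,k,c)$ and a number $0<\eps<1/4$. Player $k$ is the \emph{witness}. Put $(j,j')=(1,2)$ if $k\ne1$, and $(j,j')=(2,1)$ if $k=1$. Player $j$ is the \emph{examiner}. Note that the examiner is never the witness.

\medskip
\noindent\textbf{Hearing Mechanism $H(z,k,c,\eps)$}

\smallskip
\noindent\emph{Round 1:} The examiner either calls the witness or concedes. If she concedes, the result is
\[
2\eps\, d_j+(1-2\eps)\,d_{j'}.
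\]

\noindent\emph{Round 2:} If called, the witness names a number $t\in[0,1]$. Her testimony supports player~2 if $t=c$, and player~1 otherwise. Let $\theta=1$ if it supports the examiner, and $\theta=0$ if not. The result is
\begin{equation}\label{eq:draw}
\eps t\, z+\eps\,\frac{1-t^2}{2}\,d_k+\theta(1-\eps)\,d_j .
\end{equation}

The first two probabilities in \eqref{eq:draw} add up to $\eps\bigl(1-\frac12(1-t)^2\bigr)\le\eps$, so the draw is well defined.

\subsection{Analyzing the Hearing mechanism}
\begin{lemma}\label{lem:hearing}
The game $H(z,k,c,\eps)$ has an equilibrium, and the following holds in every equilibrium.
\begin{enumerate}[(A)]
\item If the examiner $j$ is right, then she gets at least $1-\eps$, and $j'$ gets at most $\eps$.
\item If the examiner $j$ is wrong, then she gets exactly $2\eps$, and $j'$ gets exactly $1-2\eps$.
\end{enumerate}
In particular, whichever of players 1 and 2 is right gets at least $1-2\eps$, and the other gets at most $2\eps$.
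\end{lemma}
\begin{proof}
Since $j\ne k$, the last term of \eqref{eq:draw} is worth nothing to the witness. Her utility from naming $t$ is therefore
\[
\eps\Bigl(t\,U_k(z)+\frac{1-t^2}{2}\Bigr)=\frac{\eps}{2}\Bigl(1+U_k(z)^2-\bigl(t-U_k(z)\bigr)^2\Bigr).
\]
Her only best move is $t=U_k(z)$, so her testimony supports the player who is right.

The first two terms of \eqref{eq:draw} are together worth between $0$ and $\eps$ to each player. Hence calling the witness gives $j'$ at most $\eps$. It gives the examiner at least $1-\eps$ if she is right, and at most $\eps$ if she is wrong. Conceding gives her $2\eps$, and $\eps<2\eps<1-\eps$. Her only best move is thus to call when she is right and to concede when she is wrong. \qed
\end{proof}

%%%%%%%%%%%%%
\section{The outer mechanism: one proposal and one objection}\label{sec:outer}

\subsection{Defining the Objection mechanism}
\noindent\emph{Round 1:} Player 1 proposes an outcome $x$.

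\smallskip
\noindent\emph{Round 2:} Player 2 either accepts, in which case $x$ is enforced, or makes an \emph{objection}. An objection consists of an outcome $y$ and vectors $\bfp,\bfq\in[0,1]^n$ such that $\bfq\succ_L\bfp$ and $p_2<1$.

\smallskip
\noindent\emph{Round 3:} After an objection, player 1 selects one of the claims $(x,k,p_k)$ and $(y,k,q_k)$, where $1\le k\le n$. The Hearing mechanism is played on this claim with
\[
\eps=\frac{1-p_2}{3n}.
\]

Counting the two moves of the hearing and the move of a dictator, a play has at most six moves. The parameter $\eps$ lies in $(0,1/6]$, and it is chosen so that
\begin{equation}\label{eq:eps}
2\eps<\frac1n<1-2\eps \qquad\text{and}\qquad p_2<1-2\eps .
\end{equation}

\subsection{Analyzing the Objection mechanism}
Call an objection \emph{truthful} if all its claims are true, that is, if $\bfp=U(x)$ and $\bfq=U(y)$.

\begin{lemma}\label{lem:objection}
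The subgame after any objection has an equilibrium. In every equilibrium, a truthful objection gives player~1 exactly $2\eps$ and player~2 exactly $1-2\eps$, while an untruthful one gives player~2 less than $1/n$.
\end{lemma}
\begin{proof}
Player 1 chooses among finitely many hearings, so an equilibrium exists by Lemma~\ref{lem:hearing}.

If the objection is truthful, player~1 is wrong in every hearing. She gets at most $\eps$ when $k=1$, by part (A) of that lemma, and $2\eps$ when $k\neq1$, by part (B). So she selects some $k\ne1$, and player~2 gets $1-2\eps$.

If the objection is untruthful, a false claim is available. It gives player~1 at least $1-2\eps$, whereas a true claim gives her at most $2\eps$. So she selects a false claim, and player~2 gets at most $2\eps<1/n$. \qed
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the Objection mechanism implements the lexicographic maxmin solution.
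\end{theorem}
\begin{proof}
We find player 2's best replies to each proposal $x$. There are two cases.

\smallskip
\emph{Case (1): $U(x)=\bfu^*$ or $U(x)=\bfe^2$.} No objection is truthful, because no point of $D$ beats $\bfu^*$ and because an objection must have $p_2<1$. By Lemma~\ref{lem:objection}, objecting gives player~2 less than $1/n$. Accepting gives her $U_2(x)\ge1/n$, so it is her only best reply. Player~1 gets $u^*_1\ge1/n$ if $U(x)=\bfu^*$, and $0$ if $U(x)=\bfe^2$.

\smallskip
\emph{Case (2): any other $x$.} Here $\bfu^*\succ_L U(x)$ by Lemma~\ref{lem:lex}, and $U_2(x)<1$ by Assumption~\ref{ass:favorite}, so a truthful objection exists. All truthful objections have $p_2=U_2(x)$ and hence the same $\eps$. Each of them gives player~2 exactly $1-2\eps$. By \eqref{eq:eps}, this exceeds the utility $U_2(x)$ of accepting, and it exceeds $1/n$ and hence the utility of every untruthful objection. Her best replies are therefore exactly the truthful objections, and player~1 gets $2\eps<1/n$.

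\smallskip
Thus player~1 gets $u_1^*\ge 1/n$ from every proposal with $U(x)=\bfu^*$, and less than $1/n$ from every other proposal. A best move exists at every node, and choosing one at each node gives an equilibrium. In every equilibrium, player~1 proposes an outcome with utility vector $\bfu^*$ and player~2 accepts it. \qed
\end{proof}

The conclusions above hold for all best moves, so they are unaffected by how a player breaks ties or randomizes among them.

\begin{example}
In the three-player problem that \cite{gk} uses against the direct extension of Moulin's mechanism, $\bfu^*=(0.6,0.6,0.7)$ and the unwanted outcome is $(0.6,0.6,0.65)$. Suppose that player~1 proposes the latter. Player~2 is indifferent between the two outcomes, but a truthful objection has $\eps=2/45$ and earns her $41/45$. Player~1 is left with $4/45$, instead of the $0.6$ that she gets by proposing $\bfu^*$.
\end{example}

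%%%%%%%%%%%%%
\section{Discussion}
We have shown that one proposal, one objection and one witness suffice to implement the lexicographic maxmin solution. Two details of the design make the equilibrium exist. First, the prize must exceed $U_2(x)$, which the designer does not know, yet player~2 cannot be left to choose $\eps$, since she would always prefer a smaller one. Tying $\eps$ to her checkable claim $p_2$ resolves this. Second, a truthful objection ends in a concession, so its value does not depend on $y$. Player~2 therefore never has to optimize over the set $\{\bfq\in D:\bfq\succ_L U(x)\}$, which need not be closed.

The order $\succ_L$ enters the proof only through Lemma~\ref{lem:lex}, so any asymmetric relation that satisfies that lemma can take its place. For example, comparing products of utilities implements the Nash solution $\bfu$, whose first-order condition in the direction of $\bfe^i$ reads $u_i\ge1/n$.

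The mechanism gives players 1 and 2 special roles, and it depends on the players' exact knowledge of each other's utilities. Assumption~\ref{ass:favorite} is what makes the witness indifferent to the examiner's prize. Our argument does not settle the question, raised in \cite{gk}, of whether that assumption can be dropped.

\appendix

\section{Allowing lotteries that are not individually rational}\label{app:veto}
Suppose that the players may name any lottery over $A$, so that the designer need not know even the set $\bfI$. The normalization, the space $D$ and Assumption~\ref{ass:favorite} still refer to $\bfI$. Put $\gamma=3/(4n)$, so that $2\eps<\gamma<1/n$ for every objection. We add two rules, the first of which is the approval vote used in \cite{moulin,gk}.
\begin{enumerate}[(i)]
\item Whenever a named lottery is about to be enforced, after any public draw, the players in turn may veto it. A veto results in $s^*$.
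\item When player 2 accepts $x$, and before the vote on $x$, players $2,\dots,n$ in turn may opt out. If player $i$ is the first to do so, the result is $\gamma d_i$.
\end{enumerate}

\begin{proposition}
With these rules, the mechanism implements the lexicographic maxmin solution in pure strategies.
\end{proposition}
\begin{proof}
Call a lottery \emph{positive} if it gives every player positive utility, and let $x^*$ be a lottery with $U(x^*)=\bfu^*$. A vote on $z$ yields $U(z)$ or $0$. In equilibrium it yields a point of $D$, since each player can secure $0$, and by backward induction it yields $U(z)$ if $z$ is positive. A dictator can get arbitrarily close to $1$ by mixing her favorite outcome with a little of $x^*$. Hence $d_i$ still yields $\bfe^i$ in every equilibrium. It follows from the rules of the hearing that one of players 1 and 2 gets at most $2\eps$ after any objection. Now fix an equilibrium of the subgame after a proposal $x$.

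\smallskip
\emph{(A) If $U(x)\ne\bfu^*$, then player 1 gets less than $1/n$.} Player~2 can secure $\gamma>2\eps$ by accepting and opting out. So if she objects, it is player~1 who gets at most $2\eps$. If $x$ is positive, she does object: the truthful objection with $y=x^*$ involves only positive lotteries, so as in Lemma~\ref{lem:objection} it gives her $1-2\eps>\max\{\gamma,U_2(x)\}$. If she accepts, then $U_i(x)\le0$ for some $i$, and the vote on $x$ is worth $0$ to this player. Then either $i=1$ or somebody opts out, and in both cases player~1 gets $0$.

\smallskip
\emph{(B) If $U(x)=\bfu^*$, then the result is $\bfu^*$.} Acceptance yields $\bfu^*$, since every $u_i^*$ exceeds $\gamma$. We show that every objection contains a claim that its witness would contradict. If $\bfp\ne\bfu^*$, there is a false claim about the positive lottery $x$. Otherwise $\bfq\succ_L\bfu^*$, so $\bfq\notin D$ and every $q_k$ is positive. If $y$ is positive, then $U(y)\in D$ and there is a false claim about $y$. If instead $U_k(y)\le0$ for some $k$, then every vote on $y$ is worth $0$ to player $k$, who therefore testifies $t=0\ne q_k$. As in Lemma~\ref{lem:hearing}, selecting such a claim gives player~1 at least $1-2\eps$. So an objection gives player~2 at most $2\eps$, and she accepts.

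\smallskip
By (A) and (B), every equilibrium yields $\bfu^*$. To construct one, let each player veto exactly the lotteries that give her negative utility. A lottery outside $\bfI$ then acts as $s^*$, so Lemmas~\ref{lem:hearing} and~\ref{lem:objection} apply with $U$ redefined as $0$ outside $\bfI$. The opt-out stage is finite and so has an equilibrium. Player~2 has a best reply to every proposal, because acceptance gives her at least $\gamma$, untruthful objections give her at most $2\eps<\gamma$, and all truthful objections give her the same utility. Finally, $x^*$ is a best proposal by (A) and (B). \qed
\end{proof}

\end{document}
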